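\documentclass[10pt,reqno]{amsart}
\usepackage[top=30mm,bottom=35mm,inner=30mm,outer=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\B}{\mathscr B}
\newcommand{\G}{\mathscr G}
\newcommand{\Dc}{\mathscr D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Jr}{\mathcal J^{\mathrm{ret}}}
\newcommand{\Ja}{\mathcal J^{\mathrm{adv}}}
\newcommand{\bo}{b^{\circ}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Decoupling and anomalies in massive theories]{The unitary anomalous Master Ward Identity in massive theories: decoupling, Wess--Zumino terms and global anomalies}
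\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the C*-algebraic approach to quantum field theory an anomaly is a cocycle on the group of compactly supported symmetries. We show, without expanding in the interaction, how this cocycle is tied to the energy spectrum. We consider any theory with causal unitary S-matrices in external gravitational, gauge and coset fields which satisfies the unitary anomalous Master Ward Identity, is tempered in weak fields, and has a mass gap on Minkowski space. We prove that slowly varying backgrounds, with arbitrarily large deformations of the metric, preserve the vacuum up to errors smaller than every power, and that the state is determined locally by the background. The vacuum amplitude has a local derivative expansion with a quantized Wess--Zumino term, and the whole anomaly cocycle is the coboundary of this effective action. In particular, Witten's $\mathrm{SU}(2)$ anomaly excludes a mass gap, and so do the global gravitational anomalies of exotic spheres in spacetime dimension at least nine.
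\end{abstract}

\maketitle

\section{Introduction}

Anomalies are computed at short distances, but much of their interest lies in what they say about long distances. Wess and Zumino derived their consistency relation in order to find a low energy effective action \cite{WZ71}, and 't~Hooft concluded that an anomalous symmetry requires massless excitations \cite{tH80}. Both arguments rest on the principle of \emph{decoupling}: massive degrees of freedom are not excited by slowly varying external fields, and contribute only local terms to the effective action.

This principle is known in perturbation theory \cite{AC75,EG76}, where heavy fermions leave a Wess--Zumino term behind \cite{DF84}. The triangle anomaly is a property of a single correlation function, so its relation to the spectrum can be studied by analyticity \cite{CG82}. Global anomalies \cite{Wi82,Wi85} are not seen by infinitesimal Ward identities. The arguments that they force gaplessness \cite{GHOTY17,CO19} start from the assumption that a massive theory is described at long distances by a topological field theory. For spin chains there are theorems which avoid this assumption \cite{KS24}. We are not aware of a derivation of decoupling, or of the spectral consequences of global anomalies, from the general principles of relativistic quantum field theory.

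The approach of Buchholz and Fredenhagen \cite{BF20,BF21} provides a suitable language. A theory is described there by unitary S-matrices which obey Bogoliubov's causality relation. Brunetti, D\"utsch, Fredenhagen and Rejzner added the unitary anomalous Master Ward Identity (UAMWI), which gives the response to \emph{finite} symmetry transformations in terms of a group cocycle \cite{BDFR21}. In \cite{BDFR22} they showed that the Wess--Zumino relation is the infinitesimal form of the cocycle relation. The present paper uses the finite form to prove decoupling and to determine the cocycle of a massive theory.

The difficulty is that a slowly varying metric $g(p/R)$ is not a small perturbation. It differs from the flat metric by terms of order one in a volume of order $R^d$. Adiabatic theorems for extended systems \cite{BRF18,Te20,HT21} assume a gap along the whole path of Hamiltonians, apart from locally weak perturbations. We assume a gap only for the one Hamiltonian on Minkowski space.

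Concretely, we use causality to write the S-matrix as a product of operators localized on a shorter scale (Section~\ref{sec:frag}), and the UAMWI to remove the large part of the field from the factors. After three such steps the S-matrix is an exact product of polynomially many weak field S-matrices and their inverses. Each of them preserves the vacuum to any required accuracy. This gives the adiabatic theorem (Theorem~\ref{thm:adiabatic}). In Section~\ref{sec:state} we deduce that the state in a slowly varying background does not remember its history. In Section~\ref{sec:action} we show that the phase of the vacuum amplitude has a local derivative expansion with integral periods (Theorem~\ref{thm:action}). Finally, in Section~\ref{sec:anomaly}, we prove that the anomaly is exactly the coboundary of this effective action, also for transformations which are not connected to the identity (Theorem~\ref{thm:cocycle}). Hence local and global anomalies exclude a mass gap (Theorem~\ref{thm:gapless}).

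Several of the tools have a history. Interpolation between backgrounds in time goes back to \cite{FNW81}, and the intertwiners in Section~\ref{sec:state} are those of the algebraic adiabatic limit \cite{BF00}. An approximate decomposition of lattice dynamics into local forward and backward evolutions appears in \cite{HHKL18}. Lemma~\ref{lem:current} is the classical comparison of retarded and advanced functions, cf.~\cite{EG73}. Our results are axiomatic: they hold for every theory satisfying the conditions of Section~\ref{sec:framework}, and we do not construct such a theory here.

\section{The framework}\label{sec:framework}

\subsection{Backgrounds and their symmetries}
Let $M=\RR^d$, $d\ge2$, with points $p=(t,x)$ and $\eta=-dt^2+dx^2$. Let $\Oc$ be the set of Lorentzian forms on $\RR^d$ which are positive definite on $\{t=0\}$. Each $g\in\Oc$ is uniquely of the form
\[
g=-N^2dt^2+\gamma(dx+\beta\,dt,dx+\beta\,dt),\qquad N>0,\ \gamma>0 .
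\]
So $\Oc$ is contractible, and the linear map $\Lambda(g)(t,x)\doteq(Nt,\gamma^{1/2}(x+t\beta))$ pulls $\eta$ back to $g$.

Let $G$ be a connected Lie group, $H$ a closed connected subgroup, and $X=G/H$ with base point $o$. A \emph{background} $b=(y,A)$ consists of a smooth map $y=(g,u):M\to Y\doteq\Oc\times X$ and a smooth $\mathrm{Lie}\,G$-valued one-form $A$. We require $b$ to equal $\bo\doteq((\eta,o),0)$ outside a compact set, the smallest of which is $\supp b$. The set of backgrounds is denoted by $\B$. The planes $t=\mathrm{const}$ are Cauchy surfaces for every $b\in\B$, and $J^b_-$ denotes the causal past.

For a $G$-symmetric theory $X$ is a point. In general $u$ describes couplings which break $G$ to $H$. Examples are the chiral phase of a fermion mass matrix, and the kinetic matrix of $n$ scalar fields, for which $X=\mathrm{GL}^+(n)/\mathrm{SO}(n)$.

Let $\G$ be the group of compactly supported automorphisms of the bundle $M\times G$. Its elements are pairs $f=(\varphi,\kappa)$ of a diffeomorphism and a gauge transformation, and they act from the right by
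\[
b^f\doteq\bigl(\varphi^*g,\ \kappa^{-1}(u\circ\varphi),\ \mathrm{Ad}_{\kappa^{-1}}\varphi^*A+\kappa^{-1}d\kappa\bigr).
\]
The pair $(f,b)$ is \emph{admissible} if both $b$ and $b^f$ lie in $\B$. For $R>0$ we define the dilations
\[
b_R\doteq\bigl(y(\cdot/R),R^{-1}A(\cdot/R)\bigr),\qquad f_R\doteq\bigl(R\varphi(\cdot/R),\kappa(\cdot/R)\bigr),
\]
so that $(b^f)_R=(b_R)^{f_R}$.

A \emph{path} is a smooth family $b_s\in\B$, $s\in[0,1]$, with $b_0=\bo$ and supports in a fixed compact set. The endpoints of paths form a subset $\B_0$, which is all of $\B$ if $X$ is contractible. For a path and a smooth function $\lambda:M\to[0,1]$ we set
\[
b[\lambda](p)\doteq b_{\lambda(p)}(p).
\]
This replaces multiplication by a cutoff function. A \emph{modification of $b$ in} a compact set $K$ is a background $a$ which equals $b$ outside $K$. If $\tilde b=b$ near $K$, then $\tilde a$ denotes the same modification of $\tilde b$.

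\subsection{S-matrices and the unitary anomalous Master Ward Identity}
A theory is given by unitaries $S(b)$, $b\in\B$, on a Hilbert space $\Hc$, with $S(\bo)=1$, and a unit vector $\Omega\in\Hc$. We impose the following conditions.

\begin{itemize}
\item[(A1)] \emph{Causal factorization.} Let $a_1,a_2$ be modifications of $b$ in $K_1,K_2$, where $K_1\cap J_-^b(K_2)=\emptyset$, and let $a_{12}$ contain both modifications. Then $S(a_{12})=S(a_1)S(b)^{-1}S(a_2)$.
\item[(A2)] \emph{UAMWI.} For admissible pairs, $S(b^f)=c(f,b)\,S(b)$ with a phase $c(f,b)\in\mathrm U(1)$.
\item[(A3)] \emph{Translations.} There is a continuous unitary representation $U$ of $\RR^d$ with $U(p)\Omega=\Omega$ and $U(p)S(b)U(p)^{-1}=S(b(\cdot-p))$.
\end{itemize}

Condition (A1) is the causality relation of \cite{BF21}. For the relative S-matrices $S_b(a)\doteq S(b)^{-1}S(a)$ of modifications in $K$ it says that
\begin{equation}\label{eq:ret}
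S_{\tilde b}(\tilde a)=S_b(a)\qquad\text{if $\tilde b=b$ near $J^b_-(K)$.}
\end{equation}
Condition (A2) is the UAMWI for external fields. In the situation of \cite[Sect.~3]{BDFR22} one has $c=e^{i\mathfrak G}$. It implies the cocycle relation $c(ff',b)=c(f',b^f)\,c(f,b)$.

A chart of $X$ at $o$ identifies the backgrounds which are uniformly close to $\bo$ with small vector valued test functions $h$, where $h=0$ corresponds to $\bo$. We put
\[
\Psi(h)\doteq S(h)\Omega,\qquad\Psi^\sharp(h)\doteq S(h)^{-1}\Omega,\qquad
\|h\|_w\doteq\sup_p\max_{|\alpha|\le w}(1+|p|)^w|\partial^\alpha h(p)| .
\]

\begin{itemize}
\item[(A4)] \emph{Temperedness.} For every $n$ there are $w\in\NN$ and $\varepsilon,C>0$ with the following property. On $\{\|h\|_w<\varepsilon\}$ the maps $\Psi$ and $\Psi^\sharp$ are of class $C^n$ along finite dimensional subspaces, and their derivatives in directions $v_1,\dots,v_k$, $k\le n$, have norm at most $C\prod_i\|v_i\|_w$.
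\item[(A5)] \emph{Mass gap.} The generator $P_0$ of time translations has its spectrum on $\Omega^\perp$ in $[m,\infty)$, for some $m>0$.
\end{itemize}

Condition (A4) is the usual temperedness of time ordered products of currents and of the stress tensor, supplemented by a bound on the Taylor remainder. It concerns weak fields only. The backgrounds $b_R$ leave every such neighborhood of $\bo$ as $R\to\infty$. In Appendix~\ref{app} we show that (A4) follows from energy bounds for fields supported in a bounded region.

We do not assume that $\Omega$ is invariant under $H$ or under Lorentz transformations. Nothing is assumed about other spatial topologies, so topological order is allowed. No property of the phase $c$ is used before Section~\ref{sec:action}.

\subsection{Scales}
We embed $X$ as a closed submanifold of a Euclidean space, so that backgrounds can be subtracted. For a function $F$ on $M$ and a scale $T\ge1$ we write
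\[
F=O_T(\varepsilon)\qquad\text{if}\qquad|\partial^\alpha F|\le C_\alpha\,\varepsilon\,T^{-|\alpha|}\quad\text{for all }\alpha .
\]
If $F$ depends on the path parameter $s$, the same is required of all $s$-derivatives. All our estimates are uniform: the constants in a conclusion depend only on the theory and on the constants and compact sets in the hypothesis. The symbol $O(L^{-\infty})$ means $O(L^{-n})$ for every $n$.

Let $b=O_T(1)$, with $y$ in a fixed compact subset of $Y$. Let $\zeta=O_T(1)$ take values in $[0,1]$, and let $b'-b=O_T(\varepsilon)$ on $\supp\zeta$, with $\varepsilon$ small. We \emph{interpolate} by forming $(1-\zeta)b+\zeta b'$ and projecting the $u$-component to the nearest point of $X$. The result is a background of the form $b+O_T(\varepsilon)$. It equals $b$ where $\zeta=0$ and $b'$ where $\zeta=1$.

Finally, the \emph{defect} of a unitary $V$ is
\[
\df(V)\doteq\min_{\theta\in\RR}\|V\Omega-e^{i\theta}\Omega\| .
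\]
It does not change if $V$ is inverted, multiplied by a phase or translated. Moreover,
\begin{equation}\label{eq:def}
\df(V_1V_2)\le\df(V_1)+\df(V_2),\qquad\df(V)\le\sqrt2\,\|\Pi V\Omega\| ,
\end{equation}
where $\Pi$ is the projection onto $\Omega^\perp$.

\section{Fragmentation of the S-matrix}\label{sec:frag}

This section uses only (A1). We first cut a background in time.

\begin{lemma}\label{lem:slice}
Let $t_0<\dots<t_J$ and $\supp b\subset\{t_0<t<t_J\}$. Let $r_j\in\B$ agree with $b$ near the plane $t=t_j$, with $r_0=r_J=\bo$. Let $q_j$ be equal to $r_j$ for $t\le t_j$, to $b$ for $t_j\le t\le t_{j+1}$, and to $r_{j+1}$ for $t\ge t_{j+1}$. Then
\[
S(b)=S(q_{J-1})S(r_{J-1})^{-1}\cdots S(q_1)S(r_1)^{-1}S(q_0).
\]
\end{lemma}

\begin{proof}
Let $a_j$ be equal to $b$ for $t\le t_j$ and to $r_j$ for $t\ge t_j$, so that $a_0=\bo$ and $a_J=b$. Then $q_j$ modifies $r_j$ after the time $t_j$, and $a_j$ modifies it before that time. The two modifications together give $a_{j+1}$. Hence $S(a_{j+1})=S(q_j)S(r_j)^{-1}S(a_j)$.
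\end{proof}

For a compact set $Y_0\subset Y$, let $v_0$ bound the coordinate speed of light of the metrics in $Y_0$, and put $\varrho\doteq3+2\sqrt d+4v_0$. We denote Euclidean balls by $\mathbb B(p,r)$.

\begin{lemma}\label{lem:ball}
Let $b_s$ be a path with values in $Y_0$, and let $\tilde b_s$ be any path which agrees with it on $\mathbb B(p_*,\varrho T)$, where $p_*=(t_*,x_*)$. Let $\lambda$ vanish for $|t-t_*|\ge2T$. Then $S_{b[\lambda]}(a)=S_{\tilde b[\lambda]}(\tilde a)$ for every modification $a$ in $K=p_*+[-2T,2T]^d$.
\end{lemma}

\begin{proof}
The backgrounds $b[\lambda]$ and $\tilde b[\lambda]$ can differ only at points of the slab $|t-t_*|\le2T$ outside the ball. A point of this slab in $J_-^{b[\lambda]}(K)$ has distance at most $(2+2\sqrt d+4v_0)T$ from $p_*$. So \eqref{eq:ret} applies.
\end{proof}

Fix $\chi_0\in\Dc((-1,1),[0,1])$ equal to $1$ near $0$. Let $\chi_1(t)$ be $\chi_0(t)$ for $t\le0$, $1$ for $0\le t\le1$, and $\chi_0(t-1)$ for $t\ge1$. We call the functions $\sigma=\mu\chi_0$ and $\sigma=\mu\chi_1$, $0\le\mu\le1$, \emph{profiles}.

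\begin{lemma}\label{lem:frag}
Let $b_s$ be a path with values in $Y_0$ and supports in a set of diameter $D$. Let $1\le T\le D$ and $n\in\NN$. Then $S(b_1)$ is a product of $O(n(D/T)^d)$ factors
\[
\bigl(S(b[\lambda])^{-1}S(b[\lambda'])\bigr)^{\pm1}.
\]
The functions $\lambda,\lambda'$ depend only on $T$, $n$ and the set containing the supports. For each factor there are a point $p_*$ and a profile $\sigma$ such that:
\begin{itemize}
\item[(a)] both $\lambda$ and $\lambda'$ are of the form $\sigma((t-t_*)/T)+O_T(1/n)$;
\item[(b)] the factor is unchanged if the path is replaced by one which agrees with it on $\mathbb B(p_*,\varrho T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:slice} to $b_1$, with times $t_j$ at distance $T$ and $r_j=b[\chi_0((t-t_j)/T)]$. Then $q_j=b[\chi_1((t-t_j)/T)]$. We obtain $O(D/T)$ factors $S(b[\chi])^{\pm1}$, where $\chi=\chi_i((t-t_*)/T)$ with $i=0$ or $1$.

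Take a smooth partition of unity of $\RR^{d-1}$ by lattice translates of a nonnegative function supported in $[-1,1]^{d-1}$, and dilate it by $T$. Let $\psi_1,\dots,\psi_I$ be those members which meet the spatial projection of the given set, so $I=O((D/T)^{d-1})$. Put
\[
\lambda_{j,l}\doteq\frac{\chi}{n}\,(j+\psi_1+\dots+\psi_l),\qquad0\le j<n,\quad0\le l\le I .
\]
We have $b[\lambda_{0,0}]=\bo$, $b[\lambda_{j,I}]=b[\lambda_{j+1,0}]$ and $b[\lambda_{n-1,I}]=b[\chi]$. So $S(b[\chi])$ is the telescoping product of the operators $S(b[\lambda_{j,l-1}])^{-1}S(b[\lambda_{j,l}])$. Let $x_*$ be the center of $\psi_l$. Property (a) holds with $\mu=j/n$, because the $\psi_l$ have bounded overlap. Property (b) is Lemma~\ref{lem:ball}.
\end{proof}

\section{The adiabatic theorem from the gap on Minkowski space}\label{sec:adiabatic}

We assume (A1)--(A5). A path $b_s=(y_s,A_s)$, depending on a large parameter $L$, is \emph{slow at the scale $L$} if its values lie in a fixed compact set $Y_0\subset Y$, if
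\[
y_s=O_L(1),\qquad A_s=O_L(1/L),
\]
and if its supports lie in a set whose diameter is bounded by a fixed power of $L$. The dilation $(b_s)_L$ of a fixed path is an example.

\begin{theorem}\label{thm:adiabatic}
If $b_s$ is slow at the scale $L$, then $\df(S(b_1))=O(L^{-\infty})$.
\end{theorem}

We start with weak fields. This is the only step of the proof which uses the gap.

\begin{lemma}\label{lem:weak}
Let $h=O_\ell(1/\ell)$ have support of diameter $O(\ell^2)$. Then $\df(S(h))=O(\ell^{-\infty})$.
\end{lemma}

\begin{proof}
Fix $n_0\in\NN$, let $w$ be given by (A4) for this order, and put $T=\ell^{1/(2w)}$. Apply Lemma~\ref{lem:frag} to the path $sh$, with $n=1$. By (b), in each factor we may multiply $h$ by a cutoff function $\zeta=O_T(1)$ which is $1$ on $\mathbb B(p_*,\varrho T)$ and supported in $\mathbb B(p_*,2\varrho T)$. Thus $S(h)$ is a product of $O(\ell^{2d})$ operators $S(\hat h)^{\pm1}$, where $\hat h=\lambda\zeta h=O_T(1/\ell)$.

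We translate $p_*$ to the origin. Then
\begin{equation}\label{eq:small}
\|\partial_t^j\hat h\|_w=O(T^{w-j}/\ell)=O(T^{-j}\ell^{-1/2})\qquad\text{for all }j\ge0 .
\end{equation}
Let $\Psi_k$ be the $k$-th derivative of $\Psi$ at $0$. Taylor's formula gives
\[
S(\hat h)\Omega=\sum_{k<n_0}\frac1{k!}\Psi_k(\hat h,\dots,\hat h)+O(\ell^{-n_0/2}).
\]
By (A3) and (A4), the multilinear map $\Psi_k$ intertwines the translations and is bounded for $\|\cdot\|_w$. So $P_0$ acts on $\Psi_k(\hat h,\dots,\hat h)$, up to a factor $\pm i$, as the sum of the time derivatives of the arguments. With (A5) and \eqref{eq:small} we get, for every $j$,
\[
\|\Pi\Psi_k(\hat h,\dots,\hat h)\|\le m^{-j}\|P_0^j\Psi_k(\hat h,\dots,\hat h)\|=O(T^{-j}).
\]
Now \eqref{eq:def} yields $\df(S(\hat h))=O(\ell^{-n_0/2})$, and therefore $\df(S(h))=O(\ell^{2d-n_0/2})$. The order $n_0$ was arbitrary.
\end{proof}

Next we show that a constant background agrees, on any ball, with a transform of $\bo$. A \emph{lift} of a curve $y_s=(g_s,u_s)$ in $Y$ with $y_0=(\eta,o)$ is a smooth curve $k_s$ in $G$ with $k_0=1$ and $u_s=k_s^{-1}o$. We call a set of curves \emph{bounded} if their values lie in a compact set and their derivatives of each order are uniformly bounded. The horizontal lifts of a bounded set, for a fixed principal connection on $G\to X$, form a bounded set.

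\begin{lemma}\label{lem:frame}
Let $r>0$, and let $y_s$ be such a curve with a lift $k_s$. There is a smooth family $f_s=(\varphi_s,\kappa_s)\in\G$ with $f_0=\mathrm{id}$ such that $e_s\doteq(\bo)^{f_s}$ lies in $\B$ and
\[
\varphi_s=\Lambda(g_s),\qquad\kappa_s=k_s,\qquad\text{hence}\qquad e_s=(y_s,0),\qquad\text{on }\mathbb B(0,r).
\]
For $(y_s,k_s)$ in a bounded set, the supports of $f_s$ and the values of $\kappa_s$ and $e_s$ stay in compact sets, and all derivatives of $f_s^{\pm1}$ with respect to $(s,p)$ are uniformly bounded.
\end{lemma}

\begin{proof}
Let $N_s,\beta_s,\gamma_s$ be the data of $g_s$, and $\Gamma_s=\gamma_s^{1/2}$. Choose $\zeta\in\Dc(\RR^{d-1},[0,1])$ equal to $1$ near $0$. Let $\phi_s$ be the flow of the $s$-dependent vector field $\zeta(x)\dot\Gamma_s\Gamma_s^{-1}x$. It has compact support, and $\phi_s(x)=\Gamma_sx$ near $x=0$.

For small $\varepsilon>0$ choose $\xi\in\Dc(\RR)$ with $\xi(t)=t$ near $0$, $|\xi|\le\varepsilon$ and $-\varepsilon\le\xi'\le1$. Define
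\begin{align*}
\varphi_s(t,x)&\doteq\Bigl(t+(N_s-1)\zeta(x)\xi(t),\ \phi_{s\chi_0(t)}\bigl(x+\zeta(x)\xi(t)\beta_s\bigr)\Bigr),\\
\kappa_s(t,x)&\doteq k_{s\chi_0(t)\zeta(x)} .
\end{align*}
These maps are trivial for $s=0$ and outside a compact set. Near the origin they equal $\Lambda(g_s)$ and $k_s$.

Write $\varphi_s=(\varphi^0,\vec\varphi)$. Then
\[
\partial_t\varphi^0\ge\min(1,N_s)-O(\varepsilon),\qquad\partial_x\varphi^0=O(\varepsilon),\qquad\partial_x\vec\varphi=D\phi_{s\chi_0(t)}+O(\varepsilon),
\]
and $\partial_t\varphi_s$ is bounded independently of $\varepsilon$. So for small $\varepsilon$ the Jacobian determinant is positive, and $\varphi_s^*\eta$ is positive definite on the planes $t=\mathrm{const}$. As a proper local diffeomorphism of $\RR^d$, $\varphi_s$ is a diffeomorphism. Thus $f_s\in\G$ and $e_s\in\B$.

For a bounded set of curves, $\varepsilon$ and the neighborhood of the origin can be chosen uniformly. A fixed dilation makes this neighborhood contain $\mathbb B(0,r)$.
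\end{proof}

Each $e_s$ is flat, but it becomes curved when $s$ is made time dependent. The following lemma treats such backgrounds, and it is here that the UAMWI enters.

\begin{lemma}\label{lem:pure}
Let $e_s$ be as in Lemma~\ref{lem:frame}, for a bounded set of curves, and let $E_s\doteq(e_s)_T$. Let $\sigma$ be a profile, and let
\[
b=E[\sigma(t/T)]+O_T(1/T)
\]
be supported within distance $O(T)$ of the origin. Then $\df(S(b))=O(T^{-\infty})$.
\end{lemma}

\begin{proof}
Put $\ell=T^{1/2}$. Choose $O(\ell)$ times $t_j$ at distance $\ell$, extending by more than $\ell$ beyond the supports of $b$ and $\sigma(\cdot/T)$ on both sides. Let $s_j=\sigma(t_j/T)$. During a time of order $\ell$ the function $\sigma(t/T)$ changes by $O(\ell/T)=O(1/\ell)$. Hence
\[
b=E_{s_j}+O_\ell(1/\ell)\quad\text{for }|t-t_j|\le2\ell,\qquad E_{s_{j+1}}=E_{s_j}+O_\ell(1/\ell)\quad\text{on }M .
\]
Let $r_j$ be the interpolation from $E_{s_j}$ to $b$ with the function $\chi_0((t-t_j)/\ell)$. The first and the last $r_j$ equal $\bo$, so Lemma~\ref{lem:slice} applies. Both $r_j$ and $q_j$ are of the form $E_{s_j}+O_\ell(1/\ell)$ on all of $M$.

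Now $E_{s_j}=(\bo)^f$ with $f=(f_{s_j})_T$. The Jacobian matrices and gauge functions of $f^{\pm1}$ are $O_T(1)$. Therefore $r_j$ and $q_j$ are of the form $h^f$, where $h=O_\ell(1/\ell)$ has support of diameter $O(\ell^2)$. By (A2), $\df(S(h^f))=\df(S(h))$. The claim follows from Lemma~\ref{lem:weak} and \eqref{eq:def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adiabatic}]
Apply Lemma~\ref{lem:frag} with $T=L^{1/2}$ and $n=\lceil T\rceil$. The number of factors is bounded by a power of $L$. So it suffices to show that each of them has defect $O(L^{-\infty})$.

Consider one factor and translate $p_*$ to the origin. The curves $s\mapsto y_s(p_*)$ and their horizontal lifts form a bounded set. Let $e_s$ be given by Lemma~\ref{lem:frame} with $r=3\varrho$, and $E_s=(e_s)_T$. On $\mathbb B(0,3\varrho T)$ we have $E_s=(y_s(0),0)$, hence $b_s-E_s=O_T(T/L)$ there. Interpolation gives a path $C_s$ with
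\begin{equation}\label{eq:model}
C_s=b_s\ \text{ on }\mathbb B(0,\varrho T),\qquad C_s=E_s\ \text{ outside }\mathbb B(0,2\varrho T),\qquad C_s=E_s+O_T(T/L).
\end{equation}
By Lemma~\ref{lem:frag}(b), the factor equals $(S(C[\lambda])^{-1}S(C[\lambda']))^{\pm1}$. By Lemma~\ref{lem:frag}(a) and $T/L=1/T$, both $C[\lambda]$ and $C[\lambda']$ are of the form $E[\sigma(t/T)]+O_T(1/T)$. Lemma~\ref{lem:pure} completes the proof.
\end{proof}

\begin{remark}\label{rem:flat}
If $g_s=\eta$, then Lemma~\ref{lem:frame} gives $\varphi_s=\mathrm{id}$. So all results of this paper which do not mention diffeomorphisms also hold for theories which are given only for $g=\eta$, with (A2) restricted to gauge transformations.
\end{remark}

\section{The local vacuum of a slowly varying background}\label{sec:state}

The observables of the theory in the background $b$ are generated by Bogoliubov's operators $S_b(a)$, and $\Omega$ describes the incoming vacuum. Let $\mathfrak A_b(K)$ be the von Neumann algebra generated by all $S_b(a)$ with $a$ a modification in $K$. These modifications need not be weak or slowly varying. In general the state on $\mathfrak A_b(K)$ depends on $b$ in the whole past of $K$. We show that for slow $b$ only a neighborhood of $K$ matters.

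\begin{theorem}\label{thm:state}
Let $b_s$ and $\tilde b_s$ be slow at the scale $L$, with endpoints $b$ and $\tilde b$. Let $b_s$ have values in $Y_0$, and suppose that the paths agree on $\mathbb B(p_*,\varrho L)$. Put $K=p_*+[-L,L]^d$. Then there is a unitary $V$ with $\df(V)=O(L^{-\infty})$ and
\[
VS_b(a)V^{-1}=S_{\tilde b}(\tilde a)\qquad\text{for all modifications $a$ in $K$.}
\]
Under the resulting isomorphism, the vacuum states on $\mathfrak A_b(K)$ and $\mathfrak A_{\tilde b}(K)$ differ by $O(L^{-\infty})$ in norm.
\end{theorem}

\begin{proof}
Let $\lambda_2=O_L(1)$ be a function of $t$ which is $1$ for $|t-t_*|\le3L/2$ and $0$ for $|t-t_*|\ge2L$. Let $\lambda_1$ be $1$ for $t\le t_*$ and $\lambda_2$ for $t\ge t_*$. Denote by $a_i$ the modification of $b[\lambda_i]$ which corresponds to $a$.

By \eqref{eq:ret}, $S_b(a)=S_{b[\lambda_1]}(a_1)$. The backgrounds $b[\lambda_1]$ and $b[\lambda_2]$ differ only at times before $K$, so (A1) gives $S(a_1)=S(a_2)S(b[\lambda_2])^{-1}S(b[\lambda_1])$. Hence
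\[
S_b(a)=V_1^{-1}S_{b[\lambda_2]}(a_2)V_1,\qquad V_1\doteq S(b[\lambda_2])^{-1}S(b[\lambda_1]).
\]
The paths $s\mapsto b[s\lambda_i]$ are slow, so $\df(V_1)=O(L^{-\infty})$ by Theorem~\ref{thm:adiabatic}. The same holds for $\tilde b$, with a unitary $\tilde V_1$. By Lemma~\ref{lem:ball}, $S_{b[\lambda_2]}(a_2)=S_{\tilde b[\lambda_2]}(\tilde a_2)$. So $V=\tilde V_1^{-1}V_1$ has the required properties. The two states differ in norm by at most $2\df(V)$.
\end{proof}

\begin{remark}\label{rem:contract}
If $X$ is contractible, choose a smooth contraction $\pi_s:Y\to Y$ which fixes $(\eta,o)$, with $\pi_0$ constant and $\pi_1=\mathrm{id}$. Then every background has the path $b_s=(\pi_s(y),sA)$, and the hypothesis only requires $b=\tilde b$ on the ball. An exactly local and covariant choice of a state is impossible under general assumptions \cite{FV12}. In a massive theory the incoming vacuum nevertheless depends locally on the background, to all orders in $1/L$. For free fields this role is played by adiabatic vacua, see \cite{JS02}.
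\end{remark}

\section{The effective action and the Wess--Zumino term}\label{sec:action}

A \emph{local expression} is a finite sum of monomials in $\partial^\alpha y$, $|\alpha|\ge1$, and $\partial^\alpha A$, $|\alpha|\ge0$, whose coefficients are smooth functions of $y$. The \emph{weight} of a monomial is the number of derivatives plus the number of factors $A$. A \emph{local functional} is the integral over $M$ of a real local expression which vanishes at $\bo$. A \emph{local one-form} $\theta(b;\dot b)$ is the integral of a real local expression paired with the velocity $\dot b=(\dot y,\dot A)$, where $\dot A$ counts as a factor $A$. If $\theta$ has weight $j$, then
\begin{equation}\label{eq:weight}
\theta(b_R;\dot b_R)=R^{d-j}\theta(b;\dot b).
\end{equation}

The phase of $S(b)$ cannot be more regular than the cocycle, so we now add the usual locality of anomalies.

\begin{itemize}
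\item[(A6)] \emph{Locality of the anomaly.} Along smooth families of admissible pairs $(f_s,b_s)$ the phase $c$ is differentiable, and $-i\partial_s\log c$ is given by a local one-form $\mathcal A$ in the fields $(b^f,D\varphi,\kappa)$. Here $D\varphi$ and $\kappa$ are treated like components of $y$.
\end{itemize}

This is a differentiable version of the locality relations in \cite[Sect.~3]{BDFR22}. A purely global anomaly is one with $\mathcal A=0$.

\begin{theorem}\label{thm:action}
Assume \textup{(A1)--(A6)}. There are local one-forms $\theta_j$ of weight $j=0,1,2,\dots$ such that, for every path $b_s$ with endpoint $b$ and every $\nu\ge d$,
\[
S(b_R)\Omega=\exp\Bigl(i\sum_{j\le\nu}R^{d-j}\int_0^1\theta_j(b_s;\dot b_s)\,ds\Bigr)\Omega+O(R^{d-\nu-1})
\]
in norm as $R\to\infty$.
\end{theorem}

To construct the $\theta_j$ we consider the retarded and advanced currents in a weak field,
\begin{align*}
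\Jr(h;v)&\doteq-i\tfrac{d}{d\varepsilon}\big|_{0}\langle\Omega,S(h)^{-1}S(h+\varepsilon v)\Omega\rangle=-i\langle\Psi(h),\Psi'(h)v\rangle,\\
\Ja(h;v)&\doteq-i\tfrac{d}{d\varepsilon}\big|_{0}\langle\Omega,S(h+\varepsilon v)S(h)^{-1}\Omega\rangle=-i\langle(\Psi^{\sharp})'(h)v,\Psi^\sharp(h)\rangle .
\end{align*}
They are real by unitarity. Their derivatives at $h=0$, denoted by $\Jr_k(v;h_1,\dots,h_k)$ and $\Ja_k(v;h_1,\dots,h_k)$, are translation invariant tempered distributions.

\begin{lemma}\label{lem:current}
There are constant real multilinear forms $m_{k,\alpha}$, $\alpha=(\alpha_1,\dots,\alpha_k)$, with the following property. If $h,v=O_L(1)$ are supported in a ball of radius $O(L)$, then for every $\nu'$
\[
\Jr_k(v;h,\dots,h)=\sum_{|\alpha|\le\nu'}\int m_{k,\alpha}(v,\partial^{\alpha_1}h,\dots,\partial^{\alpha_k}h)\,dp+O(L^{d-\nu'-1}).
\]
\end{lemma}

\begin{proof}
For $k=0$ this is translation invariance. For $k\ge1$ let $\rho^{\mathrm{ret}}$ and $\rho^{\mathrm{adv}}$ be the kernels in the relative coordinates $p_i-p$, where $p$ is the argument of $v$.

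Suppose that $\supp h_1$ does not meet the Minkowskian past of $\supp v$. Then it does not meet the past for metrics uniformly close to $\eta$ either, and $\Jr_k(v;h_1,\dots,h_k)=0$ by \eqref{eq:ret}. Thus $\rho^{\mathrm{ret}}$ is supported in the product of $k$ closed backward light cones. In the same way, $\rho^{\mathrm{adv}}$ is supported in the opposite cone.

Now let $v,h_1,\dots,h_k$ be real Schwartz functions with frequencies in $(-\frac m{k+1},\frac m{k+1})$. The derivatives of $\Psi$ and $\Psi^\sharp$ at $0$ in any subset of these directions have spectral support in $|P_0|<m$. So they are multiples of $\Omega$. On such functions $\Jr_k$ and $\Ja_k$ therefore both equal the $k$-th derivative of $-i\overline{Z(h)}Z'(h)v$, where $Z(h)=\langle\Omega,S(h)\Omega\rangle$. Hence the Fourier transforms of $\rho^{\mathrm{ret}}$ and $\rho^{\mathrm{adv}}$ agree near zero. They are boundary values of functions holomorphic in opposite tubes. By the edge of the wedge theorem \cite{SW64} they are analytic near zero.

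So $\rho^{\mathrm{ret}}=\rho_1+\rho_2$, where $\rho_1$ is a real Schwartz function and the Fourier transform of $\rho_2$ vanishes near zero. For $p\in\supp v$, the function $h(p+\cdot)^{\otimes k}$ is the dilation by $L$ of a function from a bounded subset of Schwartz space. Its pairing with $\rho_2$ is therefore $O(L^{-\infty})$. Its pairing with $\rho_1$ is given by Taylor's formula in terms of the moments of $\rho_1$, with error $O(L^{-\nu'-1})$. We multiply by $v(p)$ and integrate.
\end{proof}

The retarded current thus has the formal density
\[
\mathfrak j(h;v)\doteq\sum_{k,\alpha}\frac1{k!}\,m_{k,\alpha}(v,\partial^{\alpha_1}h,\dots,\partial^{\alpha_k}h).
\]
A \emph{frame} for $y_0=(g_0,u_0)\in Y$ is a pair $(\Lambda,k)$ with $\Lambda=\Lambda(g_0)$ and $k^{-1}o=u_0$. We regard it as the rigid transformation $\varphi=\Lambda$, $\kappa=k$. Where $y$ is close to $y_0$, we can write $b=h^{(\Lambda,k)}$ with $h$ in our chart, and $\dot b$ determines $\dot h$. Consider the formal density
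\begin{equation}\label{eq:density}
\det\Lambda\cdot\mathfrak j(h;\dot h)(\Lambda p)+\hat{\mathcal A}(b,\Lambda,k;\dot b,0,0)(p),
\end{equation}
where $\hat{\mathcal A}$ is the integrand of $\mathcal A$. At a point with $y(p)=y_0$ the $y$-components of $h$ vanish, so every remaining factor $\partial^\alpha h$ has positive weight. The part of \eqref{eq:density} of weight $j$ is then a finite sum. We denote it by $\vartheta_j(b;\dot b\,|\,k)(p)$. Its coefficients depend smoothly on $g(p)$ and $k$.

\begin{proof}[Proof of Theorem~\ref{thm:action}]
We reparametrize the path so that it is constant for $s\le1/3$ and for $s\ge2/3$, and put $B_s=(b_s)_R$. Let $n_0=2\nu+3$, let $w$ be given by (A4) for the order $n_0+1$, and set
\[
L=R^{1/(2w+2)},\qquad n=\lceil R^{\nu+d+2}\rceil,\qquad\nu'=(2w+2)(\nu+1).
\]
Choose a real $\psi\in\Dc((-1,1)^d)$ whose $\ZZ^d$-translates sum to $1$ and whose moments of orders $1,\dots,2\nu+2$ vanish. Such a function is obtained by convolving the characteristic function of $[-\frac12,\frac12]^d$ with a test function of integral $1$ and suitably prescribed moments. Note that $\int\psi=1$.

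\emph{Step 1: a single increment.} Let $s\in[\frac14,\frac34]$, $p_*\in M$ and $\psi_*=\psi((\cdot-p_*)/L)$. Let $\lambda=s+O_L(1/n)$ and $\lambda'=\lambda+\psi_*/n$. Let $k_s$ be a lift, taken from a bounded set, of the curve $y_s(p_*/R)$. We claim that
\begin{equation}\label{eq:step}
\bigl\langle\Omega,S(B[\lambda])^{-1}S(B[\lambda'])\Omega\bigr\rangle
=\exp\Bigl(\frac{iL^d}{n}\sum_{j\le\nu}R^{-j}\vartheta_j(b_s;\dot b_s|k_s)(p_*/R)\Bigr)+O\Bigl(\frac{L^d}{n}R^{-\nu-1}\Bigr).
\end{equation}
We call errors of this size negligible.

Translate $p_*$ to the origin. Construct $f_s$, $E_s$ and $C_s$ as in \eqref{eq:model}, with the path $B_s$ in place of $b_s$ and the scales $(L,R)$ in place of $(T,L)$. The paths $\tau\mapsto B[\tau\lambda]$ and $\tau\mapsto C[\tau\lambda]$ are slow at the scale $L$ and agree on $\mathbb B(0,\varrho L)$. By Theorem~\ref{thm:state} we may replace $B$ by $C$ on the left of \eqref{eq:step}, with error $O(R^{-\infty})$.

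With $f=(f_s)_L$ we have $C[\lambda]=h^f$ and $C[\lambda']=(h+v)^f$, where $h=O_L(L/R)$ and $v=O_L(1/n)$ are supported within distance $O(L)$ of the origin. In particular $\|h\|_w=O(R^{-1/2})$ and $\|v\|_w=O(R^{1/2}/n)$. By (A2) and (A4),
\begin{equation}\label{eq:two}
\langle S(C[\lambda])\Omega,S(C[\lambda'])\Omega\rangle
=\frac{c(f,h+v)}{c(f,h)}\Bigl(1+i\sum_{k<n_0}\frac1{k!}\Jr_k(v;h,\dots,h)\Bigr)
\end{equation}
up to $O(\|v\|_w^2+\|h\|_w^{n_0}\|v\|_w)$, which is negligible. We apply Lemma~\ref{lem:current} to $h$ and $nv$. Its error contributes $O(L^{d-\nu'-1}/n)$, which is negligible as well. The quotient of phases is computed by integrating (A6) along $C[\lambda+\tau\psi_*/n]$, $0\le\tau\le1$, with $f$ fixed.

Both contributions are now integrals of local expressions over $\supp\psi_*$, or over its image under $f$. Near $\supp\psi_*$ we have $C=B$, and $f$ is the rigid transformation given by the frame of $y_s(0)$. We replace $B[\lambda+\tau\psi_*/n]$ by $B_s$ and the increment by $\psi_*\dot B_s/n$, and we write the bracket in \eqref{eq:two} as an exponential. This costs $O(L^{2d}/n^2)$, which is negligible. So \eqref{eq:two} equals, up to negligible errors,
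\[
\exp\Bigl(\frac in\sum_jR^{-j}\int\psi_*(p)F_j(p/R)\,dp\Bigr).
\]
Here $F_j$ is the part of weight $j$ of \eqref{eq:density} for $(b_s,\dot b_s)$, with $\mathfrak j$ truncated to $k<n_0$ and $|\alpha|\le\nu'$. The sum is finite, and the $F_j$ are smooth near $0$ with uniform bounds.

By the moment conditions, the integral equals $L^d(F_j(0)+O((L/R)^{2\nu+3}))$. Since $L/R\le R^{-1/2}$, the remainder is negligible, and so are the terms with $j>\nu$. Every monomial lost in the truncation either vanishes at $0$ or has weight larger than $\nu$. Thus $F_j(0)=\vartheta_j$ for $j\le\nu$, and \eqref{eq:step} follows.

\emph{Step 2: independence of the frame.} The left side of \eqref{eq:step} does not involve the lift. We keep $p_*/R$ fixed and let $R\to\infty$. Then $\vartheta_j(b_s;\dot b_s|k_s)(p_*/R)$ must be the same for all lifts. As $H$ is connected, every frame of $y_s(p_*/R)$ is reached by a lift. As $Y$ is connected, every finite jet of a background and every velocity occur at some point of some path at $s=\frac12$. So $\vartheta_j$ does not depend on $k$. Local sections of $G\to X$ show that its coefficients are smooth in $y$. We define $\theta_j\doteq\int_M\vartheta_j$.

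\emph{Step 3: summation.} Let $\psi_1,\dots,\psi_I$ be those translates of $\psi(\cdot/L)$ by points of $L\ZZ^d$ whose supporting cubes meet the supports of the $B_s$. Then $I=O((R/L)^d)$. We pass from $\bo$ to $b_R$ through the backgrounds $B[\lambda]$ with
\[
\lambda=s+(\psi_1+\dots+\psi_l)/n,\qquad s\in[\tfrac14,\tfrac34]\cap n^{-1}\ZZ,\quad0\le l\le I .
\]
By Theorem~\ref{thm:adiabatic}, all $S(B[\lambda])$ have defect $O(R^{-\infty})$. The number of steps is bounded by a power of $R$. So $\langle\Omega,S(b_R)\Omega\rangle$ is the product of the $O(nI)$ numbers \eqref{eq:step}, up to $O(R^{-\infty})$. These numbers have modulus at most $1$, and their errors add up to $O(R^{d-\nu-1})$.

The exponents add up to Riemann sums for $iR^{d-j}\int ds\int_M\vartheta_j$. The sum over the lattice has mesh $L/R$ and a smooth integrand of compact support. Its error is $O(R^{-\infty})$ by the Poisson summation formula. The sum over $s$ has error $O(R^d/n)$. This proves the formula for $\langle\Omega,S(b_R)\Omega\rangle$, and Theorem~\ref{thm:adiabatic} gives it for the vector.
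\end{proof}

We shall use the following elementary fact twice. For $\nu\ge d$ and real coefficients,
\begin{equation}\label{eq:unique}
\exp i\Bigl(x_d+x'\log R+\sum_{j\le\nu,\ j\ne d}x_jR^{d-j}\Bigr)=1+O(R^{d-\nu-1})
\end{equation}
implies that $x_d\in2\pi\ZZ$ and that all other coefficients vanish. Indeed, the bracket is continuous in $R$, so it equals a fixed element of $2\pi\ZZ$ up to $O(R^{d-\nu-1})$. Applying this to two paths with the same endpoint, we obtain:

\begin{corollary}\label{cor:WZ}
For $b\in\B_0$ the quantities
\[
W_j(b)\doteq\int_0^1\theta_j(b_s;\dot b_s)\,ds\quad(j\ne d),\qquad z(b)\doteq\exp\Bigl(i\int_0^1\theta_d(b_s;\dot b_s)\,ds\Bigr)
\]
do not depend on the path from $\bo$ to $b$. If $X$ is contractible, the $W_j$ are local functionals, and $z=e^{iW_d}$ with a local functional $W_d$.
\end{corollary}

For the last statement one integrates along the path of Remark~\ref{rem:contract}. In general $z$ is a Wess--Zumino term: its variation is local, but its logarithm may be multivalued. The periods of $\theta_d$ lie in $2\pi\ZZ$. This is Witten's quantization condition \cite{Wi83}, which here is a consequence of the axioms.

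\section{The anomaly cocycle of a massive theory}\label{sec:anomaly}

The expansion of the previous section is asymptotic, but it determines the cocycle exactly.

\begin{theorem}\label{thm:cocycle}
Assume \textup{(A1)--(A6)}. Let $\nu\ge d$ bound the weights occurring in $\mathcal A$, and put
\[
\mathcal Z(b)\doteq z(b)\exp\Bigl(i\sum_{j\le\nu,\ j\ne d}W_j(b)\Bigr).
\]
Then $c(f,b)=\mathcal Z(b^f)/\mathcal Z(b)$ for all $f\in\G$ and $b$ with $b,b^f\in\B_0$.
\end{theorem}

\begin{proof}
By (A2) and Theorem~\ref{thm:action}, together with \eqref{eq:weight},
\[
Q(R)\doteq c(f_R,b_R)\,\frac{\mathcal Z(b_R)}{\mathcal Z((b^f)_R)}=1+O(R^{d-\nu-1}).
\]
The pairs $(f_R,b_R)$ form a smooth admissible family. Its fields $(b^f,D\varphi,\kappa)$, and their velocities with respect to $\log R$, are the dilations of those at $R=1$. By (A6) and \eqref{eq:weight}, $-iR\,\partial_R\log c(f_R,b_R)$ is therefore a real linear combination of the powers $R^{d-j}$, $j\le\nu$. So $Q(R)$ has the form of the left side of \eqref{eq:unique}. It follows that $Q(R)=1$ for all $R$, and we put $R=1$.
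\end{proof}

Note that $f$ need not be connected to the identity. Thus a massive theory always reproduces its anomaly by an effective action of the type introduced in \cite{WZ71}. If there is no topologically nontrivial coset field, nothing is left to carry the anomaly.

To state this for global anomalies, let $\G_t\subset\G$ be the subgroup whose diffeomorphisms preserve the function $t$. All pairs $(f,b)$ with $f\in\G_t$ are admissible. The group of smooth path components is
\[
\pi_0(\G_t)=\pi_1(\Diff_c(\RR^{d-1}))\times\pi_d(G).
\]

\begin{corollary}\label{cor:trivial}
Assume \textup{(A1)--(A6)}, and let $X$ be contractible.
\begin{itemize}
\item[(i)] There is a local functional $W$ with $c(f,b)=e^{iW(b^f)-iW(b)}$ for all admissible pairs. The S-matrices $e^{-iW(b)}S(b)$ satisfy \textup{(A1)}, \textup{(A3)} and the unitary Master Ward Identity without anomaly.
\item[(ii)] If $\mathcal A=0$, then $c(f,b)=1$ for every $f\in\G_t$ whose class in $\pi_0(\G_t)$ has finite order.
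\end{itemize}
\end{corollary}

\begin{proof}
(i) Take $W=\sum_{j\le\nu}W_j$. Local functionals are translation invariant and satisfy $W(a_{12})=W(a_1)-W(b)+W(a_2)$ for modifications in disjoint sets.

(ii) Since $\mathcal A=0$, the phase $c(f,b)$ is independent of $b$ and constant on the path components of $\G_t$. Put $\omega(f)=W((\bo)^f)\in\RR$. This function is continuous along smooth families, and $e^{i\omega(f)}=c(f,\bo)$. So $\omega$ is constant on path components. By locality, $\omega(ff')=\omega(f)+\omega(f')$ if $f$ and $f'$ have disjoint supports. The supports can always be separated by a translation, which does not change the component. Hence $\omega$ is a homomorphism $\pi_0(\G_t)\to\RR$, and it vanishes on elements of finite order.
\end{proof}

Read in the opposite direction, this is a nonperturbative form of 't~Hooft's argument.

\begin{theorem}\label{thm:gapless}
Let $X$ be a point, and assume \textup{(A1)--(A4)} and \textup{(A6)}. The mass gap condition \textup{(A5)} fails whenever $c$ is not the coboundary of a local functional. In particular it fails in each of the following cases.
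\begin{itemize}
\item[(a)] The dimension $d$ is even, $\mathcal A=0$, and on gauge transformations $c$ is a nontrivial character of $\pi_d(G)$.
\item[(b)] One has $d\ge9$, $\mathcal A=0$, and on diffeomorphisms $c$ is a nontrivial character of $\pi_0(\Diff_c(\RR^d))$, the group of homotopy $(d+1)$-spheres.
\end{itemize}
\end{theorem}

\begin{proof}
The first statement is Corollary~\ref{cor:trivial}(i). For (a) we use part (ii) and the fact that the even homotopy groups of a connected Lie group are finite.

For (b) we use two results of differential topology, recalling that $\Diff_c(\RR^n)$ has the homotopy groups of the group of diffeomorphisms of the $n$-disc fixing the boundary. By Cerf's pseudoisotopy theorem \cite{Ce70}, the natural map $\pi_1(\Diff_c(\RR^{d-1}))\to\pi_0(\Diff_c(\RR^d))$ is surjective for $d\ge6$. Moreover, $\pi_1(\Diff_c(\RR^n))\otimes\mathbb Q=0$ for $n\ge8$, by \cite{KRW20} for even $n$ and by \cite{Kr22} for odd $n$. So for $d\ge9$ every class in $\pi_0(\Diff_c(\RR^d))$ is represented by an element of $\G_t$ whose class in $\pi_0(\G_t)$ has finite order. Part (ii) applies again.
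\end{proof}

Case (a) with $d=4$ and $G=\mathrm{SU}(2)$ is Witten's anomaly \cite{Wi82}, whose Lorentzian form was analyzed in \cite{SZ17}. By Remark~\ref{rem:flat} it requires no coupling to gravity. If $P_0\ge0$ and the vacuum is unique, the conclusion is that the energy spectrum accumulates at zero.

\section{Summary and Outlook}

Causal factorization and the UAMWI reduce slowly varying backgrounds to weak ones by exact algebraic identities. For this reason the gap on Minkowski space controls the theory in all such backgrounds. They create no particles (Theorem~\ref{thm:adiabatic}), they determine the state locally (Theorem~\ref{thm:state}), and their effective action is local up to a quantized Wess--Zumino term (Theorem~\ref{thm:action}). The anomaly cocycle is the coboundary of this action (Theorem~\ref{thm:cocycle}). The group cocycle of \cite{BDFR21,BDFR22} thus carries spectral information even when its infinitesimal part vanishes (Theorem~\ref{thm:gapless}).

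We have worked on $\RR^d$ with a connected structure group and a phase valued cocycle. Anomalies of discrete symmetries, and those which are visible only on other topologies, are not covered. It would be interesting to extend the fragmentation to closed Cauchy surfaces, where the states which look locally like the vacuum should carry the topological field theory assumed in \cite{CO19}. Another open task is to verify (A1)--(A6) in interacting models in two and three dimensions.

\appendix
\section{Temperedness from local energy bounds}\label{app}

We show that (A4) follows from a condition which involves no growth bound at large distances and no gap. Let $\Hc_k$ be the domain of $(1+|P_0|)^k$, with the norm $\|(1+|P_0|)^k\,\cdot\,\|$.

\begin{proposition}
Assume \textup{(A1)} and \textup{(A3)}. Suppose that for every bounded region and all $n,k$ there are $k'\ge k$, $r$ and $\varepsilon,C>0$ such that, for $h$ supported in the region with $\|h\|_{C^r}<\varepsilon$:
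\begin{itemize}
\item[(a)] the operators $S(h)^{\pm1}$ have norm at most $1+C\|h\|_{C^r}$ on $\Hc_k$;
\item[(b)] as maps into the bounded operators from $\Hc_{k'}$ to $\Hc_k$, they are of class $C^n$ for the $C^r$-norm, with derivatives bounded by $C$.
\end{itemize}
Then \textup{(A4)} holds.
\end{proposition}

\begin{proof}
Let $h$ be uniformly small and supported in a given compact set. Lemma~\ref{lem:frag} with $T=1$, used as in the proof of Lemma~\ref{lem:weak}, gives a finite product
\[
S(h)=\prod_iS(\zeta_ih)^{\pm1}.
\]
The functions $\zeta_i$ do not depend on $h$. They are supported in balls of a fixed radius. Their derivatives and their overlap are bounded independently of the compact set. Hence $\sum_i\|\zeta_ih\|_{C^r}\le C'\|h\|_w$ for $w\ge\max(r,d+1)$. By (A3), conditions (a) and (b) hold with the same constants for all factors.

Fix $n$, put $k_0=0$, and let $k_{l+1}$ be the number $k'$ belonging to $(n,k_l)$. Choose $r,\varepsilon,C$ valid for $k_0,\dots,k_{n+1}$. We apply the product to $\Omega\in\Hc_{k_{n+1}}$ and differentiate at most $n$ times by the Leibniz rule. Each differentiated factor maps some $\Hc_{k_{l+1}}$ to $\Hc_{k_l}$. The one remaining step of the scale gives continuity in $h$, by varying one factor at a time.

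By (a), the undifferentiated factors in any term together contribute at most $\exp(CC'\|h\|_w)$ to its norm. Summing over the factors on which a direction $v$ can act gives at most $CC'\|v\|_w$. This is the bound required in (A4) for $\Psi$. The inverse product gives it for $\Psi^\sharp$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC75} T.~Appelquist and J.~Carazzone, \emph{Infrared singularities and massive fields}, Phys. Rev. D \textbf{11} (1975), 2856.

\bibitem{BRF18} S.~Bachmann, W.~De~Roeck and M.~Fraas, \emph{The adiabatic theorem and linear response theory for extended quantum systems}, Commun. Math. Phys. \textbf{361} (2018), 997.

\bibitem{BDFR21} R.~Brunetti, M.~D\"utsch, K.~Fredenhagen and K.~Rejzner, \emph{The unitary Master Ward Identity: Time slice axiom, Noether's theorem and anomalies}, Ann. Henri Poincar\'e \textbf{24} (2023), 469.

\bibitem{BDFR22} R.~Brunetti, M.~D\"utsch, K.~Fredenhagen and K.~Rejzner, \emph{Unitary, anomalous Master Ward Identity and its connections to the Wess--Zumino condition, BV formalism and $L_\infty$-algebras}, Ann. Henri Poincar\'e \textbf{25} (2024), 2547.

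\bibitem{BF00} R.~Brunetti and K.~Fredenhagen, \emph{Microlocal analysis and interacting quantum field theories: Renormalization on physical backgrounds}, Commun. Math. Phys. \textbf{208} (2000), 623.

\bibitem{BF20} D.~Buchholz and K.~Fredenhagen, \emph{A C*-algebraic approach to interacting quantum field theories}, Commun. Math. Phys. \textbf{377} (2020), 947.

\bibitem{BF21} D.~Buchholz and K.~Fredenhagen, \emph{Dynamical C*-algebras and kinetic perturbations}, Ann. Henri Poincar\'e \textbf{22} (2021), 1001.

\bibitem{Ce70} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5.

\bibitem{CG82} S.~Coleman and B.~Grossman, \emph{'t~Hooft's consistency condition as a consequence of analyticity and unitarity}, Nucl. Phys. B \textbf{203} (1982), 205.

\bibitem{CO19} C.~C\'ordova and K.~Ohmori, \emph{Anomaly obstructions to symmetry preserving gapped phases}, arXiv:1910.04962.

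\bibitem{DF84} E.~D'Hoker and E.~Farhi, \emph{Decoupling a fermion whose mass is generated by a Yukawa coupling: The general case}, Nucl. Phys. B \textbf{248} (1984), 59.

\bibitem{EG73} H.~Epstein and V.~Glaser, \emph{The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A \textbf{19} (1973), 211.

\bibitem{EG76} H.~Epstein and V.~Glaser, \emph{Adiabatic limit in perturbation theory}, in: Renormalization Theory (Erice 1975), Reidel, 1976.

\bibitem{FV12} C.~J.~Fewster and R.~Verch, \emph{Dynamical locality and covariance: What makes a physical theory the same in all spacetimes?}, Ann. Henri Poincar\'e \textbf{13} (2012), 1613.

\bibitem{FNW81} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime, II}, Ann. Phys. \textbf{136} (1981), 243.

\bibitem{GHOTY17} I.~Garc\'ia-Etxebarria, H.~Hayashi, K.~Ohmori, Y.~Tachikawa and K.~Yonekura, \emph{8d gauge anomalies and the effective Green--Schwarz mechanism}, JHEP \textbf{11} (2017), 177.

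\bibitem{HHKL18} J.~Haah, M.~B.~Hastings, R.~Kothari and G.~H.~Low, \emph{Quantum algorithm for simulating real time evolution of lattice Hamiltonians}, arXiv:1801.03922.

\bibitem{HT21} J.~Henheik and S.~Teufel, \emph{Adiabatic theorem in the thermodynamic limit: Systems with a gap in the bulk}, arXiv:2012.15239.

\bibitem{tH80} G.~'t~Hooft, \emph{Naturalness, chiral symmetry, and spontaneous chiral symmetry breaking}, in: Recent Developments in Gauge Theories (Carg\`ese 1979), Plenum, 1980.

\bibitem{JS02} W.~Junker and E.~Schrohe, \emph{Adiabatic vacuum states on general spacetime manifolds: Definition, construction, and physical properties}, Ann. Henri Poincar\'e \textbf{3} (2002), 1113.

\bibitem{KS24} A.~Kapustin and N.~Sopenko, \emph{Anomalous symmetries of quantum spin chains and a generalization of the Lieb--Schultz--Mattis theorem}, arXiv:2401.02533.

\bibitem{Kr22} M.~Krannich, \emph{A homological approach to pseudoisotopy theory. I}, Invent. Math. \textbf{227} (2022), 1093.

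\bibitem{KRW20} A.~Kupers and O.~Randal-Williams, \emph{On diffeomorphisms of even-dimensional discs}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2007.13884.

\bibitem{SZ17} A.~Schenkel and J.~Zahn, \emph{Global anomalies on Lorentzian space-times}, Ann. Henri Poincar\'e \textbf{18} (2017), 2693.

\bibitem{SW64} R.~F.~Streater and A.~S.~Wightman, \emph{PCT, Spin and Statistics, and All That}, Benjamin, 1964.

\bibitem{Te20} S.~Teufel, \emph{Non-equilibrium almost-stationary states and linear response for gapped quantum systems}, Commun. Math. Phys. \textbf{373} (2020), 621.

\bibitem{WZ71} J.~Wess and B.~Zumino, \emph{Consequences of anomalous Ward identities}, Phys. Lett. B \textbf{37} (1971), 95.

\bibitem{Wi82} E.~Witten, \emph{An SU(2) anomaly}, Phys. Lett. B \textbf{117} (1982), 324.

\bibitem{Wi83} E.~Witten, \emph{Global aspects of current algebra}, Nucl. Phys. B \textbf{223} (1983), 422.

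\bibitem{Wi85} E.~Witten, \emph{Global gravitational anomalies}, Commun. Math. Phys. \textbf{100} (1985), 197.

\end{thebibliography}

\end{document}
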